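\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}^{2}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\claim}[2]{\par\smallskip\noindent\textbf{Claim~#1:} \emph{#2}\par}

\begin{document}

\title[Rationally slice knots need not be BPH-slice]{A short proof that rationally slice knots need not be biprojectively H-slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
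Brod showed that an infinite family of rationally slice Turk's head knots, starting with $8_{18}$, are not H-slice in any $\#^n\mathbb{CP}^2$. We give a short proof. In place of the half-integer surgery theorem of Kjuchukova--Miller--Ray--Sakall{\i}, we lift a characteristic class to the double branched cover and count nonzero coordinates. The same class gives Brod's general lattice embedding obstruction. Both results now hold for every smooth structure on $\#^n\mathbb{CP}^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a closed smooth $4$-manifold, and let $Z^\circ$ be the complement of an open ball in $Z$. We say that a knot in $S^3=\partial Z^\circ$ is \emph{H-slice} in $Z$ when it is the boundary of a null-homologous smooth disk in $Z^\circ$. Knots that are H-slice in some $\#^n\CP$ and also in some $\#^n\CPbar$ are the \emph{biprojectively H-slice} (\emph{BPH-slice}) knots of Manolescu and Piccirillo~\cite{MP23}. Lee asked whether they include all rationally slice knots~\cite[Question~9]{Lee24}. Brod~\cite{Bro26} showed that they do not. Her examples are Turk's head knots $\Th(3,q)$, the closures of the braids $(\sigma_1\sigma_2^{-1})^q$. We give a short proof of her theorem in the following stronger form.

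\begin{introthm}\label{thm:A}
Suppose that $q\geq4$ is even and $3\nmid q$. Then $\Th(3,q)$ is rationally slice, and for no $n\geq0$ is it H-slice in a smooth manifold homeomorphic to $\#^n\CP$ or $\#^n\CPbar$. In particular, these knots, the first of which is $8_{18}$, are not BPH-slice.
\end{introthm}

\subsection{The lattice embedding obstruction}
Suppose that a knot of signature zero is H-slice in $\#^n\CP$. The double cover $X$ branched along the disk is positive definite with $b_2(X)=2n$, and the generators of $H_2(\#^n\CP)$ lift to classes $u_1,\dots,u_n$ of square two. Our proof rests on one observation: $u_1+\dots+u_n$ is characteristic, because a covering map is a local diffeomorphism.

For $\Th(3,q)$, the Goeritz lattice has rank $q$ and a characteristic vector $v$ of square $q$. By Donaldson's theorem, $v+u_1+\dots+u_n$ becomes a vector in $\Z^{q+2n}$ with all coordinates odd. Its summands have at most $q,2,\dots,2$ nonzero coordinates, so their supports partition the coordinates. The Goeritz lattice is then easily seen to lie in the $q$ coordinates of $v$. This is impossible, since its determinant is not a square.

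The observation also gives Brod's general obstruction, although our proof of Theorem~\ref{thm:A} does not pass through it.

\begin{introthm}\label{thm:B}
Suppose that $\sigma(K)=0$ and that $K$ is H-slice in a smooth manifold homeomorphic to $\#^n\CP$. If $W$ is any positive-definite filling of $-\Sigma_2(K)$ and $r=b_2(W)$, then the intersection lattice of $W$ embeds in $(\Z^n,2I)\oplus(\Z^r,I)$. In matrix form, $Q_W=2CC^T+DD^T$ for integer matrices $C$ and $D$ of sizes $r\times n$ and $r\times r$.
\end{introthm}

\subsection{Comparison with earlier work}
For the standard smooth structure, these are Theorems A and B of~\cite{Bro26}. The proof there starts from a theorem of Kjuchukova--Miller--Ray--Sakall{\i}~\cite[Thm.~1.1]{KMRS24}, which uses a handle description of the standard $\#^n\CP$ to show that the lattice of $X$ is of half-integer surgery type. Brod derives the decomposition $Q_W=2CC^T+DD^T$ from this, and then rules out each possibility for $CC^T$. Our proof of Theorem~\ref{thm:A} needs none of these three steps.

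We keep Brod's choice of filling, her vector $v$, and her final contradiction with the determinant. She credits the idea of using $v$ to Lisca~\cite[Lem.~3.2]{Lis17}. Applying Donaldson's theorem to $X$ and its square-two classes goes back to Cochran--Lickorish~\cite{CL86} and Owens~\cite{Owe10}. For disks obtained by blowing up double points, the parity of the form on $X$ was found geometrically by Owens--Strle~\cite[Thm.~1]{OS16}. A spin counterpart of our observation appears in Conway--Nagel~\cite[Lem.~4.10]{CN20}.

\subsection{Exotic definite manifolds}
Whether Theorem~\ref{thm:B} holds for all smooth structures was left open in~\cite[\S1.3 and \S8]{Bro26}. Since it does, it obstructs $0$-positivity in the sense of~\cite{CHH13}. A knot that it excludes from every $\#^n\CP$ is therefore excluded from every exotic $\#^n\CP$ as well.

\subsection{Conventions}
Manifolds are smooth, compact, and oriented, and homeomorphisms between $4$-manifolds preserve orientation. Homology has integer coefficients unless stated otherwise. We write $\Sigma_2(K)$ for the double branched cover of a knot $K$. A \emph{filling} of $Y$ is a $4$-manifold with oriented boundary $Y$.

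\subsection{Organization}
Section~\ref{sec:prelim} states the classical results we quote. Section~\ref{sec:lattice} constructs the characteristic vector and deduces Theorem~\ref{thm:B}. Section~\ref{sec:Th} proves Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Slicing notions}
A knot is \emph{rationally slice} if it bounds a smooth disk in a rational homology $4$-ball with boundary $S^3$. It is \emph{strongly negative amphichiral} if it is preserved by an orientation-reversing smooth involution of $S^3$ whose fixed set is two points of the knot.

\begin{theorem}[Kawauchi~\cite{Kaw09}]\label{thm:kawauchi}
Every strongly negative amphichiral knot is rationally slice.
\end{theorem}

\subsection{Lattices and Donaldson's theorem}
We write $\Lambda_M$ for $H_2(M)/\mathrm{Tors}$ with its intersection form, and we give $\Z^m$ the dot product and standard basis $e_1,\dots,e_m$. The \emph{support} of a vector in $\Z^m$ is the set of positions where it is nonzero.

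An element $c$ of a lattice is \emph{characteristic} if $c\cdot x\equiv x\cdot x\pmod 2$ for all $x$. Modulo $2$, the function $x\mapsto x\cdot x$ is linear, so it suffices to check this on a basis. That function also vanishes on the radical of the mod $2$ form, so characteristic elements always exist.

\begin{theorem}[Donaldson~\cite{Don87}]\label{thm:donaldson}
If $N$ is a closed positive-definite $4$-manifold, then $\Lambda_N\cong\Z^{b_2(N)}$.
\end{theorem}

\subsection{Fillings of double branched covers}
Recall that $H_1(\Sigma_2(K))$ is finite of odd order, and hence $H_2(\Sigma_2(K))=0$.

\begin{theorem}[Gordon--Litherland~\cite{GL78}]\label{thm:GL}
Let $F$ be a spanning surface for $K$, and let $W_F$ be the double cover of $B^4$ branched along a pushed-in copy of $F$, so that $\partial W_F=\Sigma_2(K)$. If $F$ is a Seifert surface, then $\sigma(W_F)=\sigma(K)$. If $F$ is the black surface of an alternating diagram, then up to sign the form on $W_F$ is the Laplacian of the white Tait graph with one vertex's row and column deleted.
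\end{theorem}

\begin{theorem}[Hirzebruch~\cite{Hir69}]\label{thm:sign}
If $M\to Z$ is a double cover of closed $4$-manifolds branched along an oriented surface $S\subset Z$, then $\sigma(M)=2\sigma(Z)-\frac12\,S\cdot S$.
\end{theorem}

\section{The lattice embedding obstruction}\label{sec:lattice}

Throughout this section, $K$ is a knot with $\sigma(K)=0$ that bounds a null-homologous disk $\Delta\subset Z^\circ$, where $Z$ is homeomorphic to $\#^n\CP$. Part (1) of the next lemma is standard (see the proofs of \cite[Thm.~3.7]{CL86} and \cite[Prop.~4.1]{CHH13}), and we include its proof for completeness.

\begin{lemma}\label{lem:cover}
Let $X$ be the double cover of $Z^\circ$ branched along $\Delta$.
\begin{enumerate}
\item $X$ is a positive-definite filling of $\Sigma_2(K)$ with $b_2(X)=2n$.
\item There are $u_1,\dots,u_n\in\Lambda_X$ with $u_i\cdot u_j=2\delta_{ij}$ whose sum is characteristic.
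\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the exterior of $\Delta$, so that $Z^\circ$ is $E$ with a $2$-handle attached along a meridian $\mu$. Because $\Delta$ is null-homologous and $H_1(Z^\circ)=0$, the sequence of the pair shows that $H_2(E)=H_2(Z^\circ)$ and that $H_1(E)\cong\Z$ is generated by $\mu$. Let $p\colon\widetilde E\to E$ be the connected double cover. Then $X$ is $\widetilde E$ with a $2$-handle attached along $\widetilde\mu=p^{-1}(\mu)$. This curve has infinite order in homology, since it maps to $2\mu$. Thus $H_2(\widetilde E)=H_2(X)$.

(1) In the exact transfer sequence
\[
H_1(E;\F_2)\longrightarrow H_1(\widetilde E;\F_2)\xrightarrow{\ p_*\ }H_1(E;\F_2),
\]
the map $p_*$ is zero by the definition of the cover. So $\widetilde\mu$ generates the middle group, and $H_1(X;\F_2)=0$. Hence $b_1(X)=0$, and $b_3(X)=0$ by duality. Since $\chi(X)=2\chi(Z^\circ)-1=2n+1$, we get $b_2(X)=2n$. Capping off $\Delta$ with a pushed-in Seifert surface gives a null-homologous closed surface in $Z$. Theorems~\ref{thm:GL} and~\ref{thm:sign}, with additivity of the signature, now give $\sigma(X)=2n+\sigma(K)=2n$.

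(2) Represent an orthonormal basis $h_1,\dots,h_n$ of $H_2(Z^\circ)$ by surfaces in $E$, and let $u_1,\dots,u_n$ be the classes of their preimages. Then $p_*u_i=2h_i$, and $u_i\cdot x=h_i\cdot p_*x$ for all $x\in H_2(\widetilde E)$. In particular, $u_i\cdot u_j=2\delta_{ij}$. As $p$ is a local diffeomorphism, $w_2(\widetilde E)=p^*w_2(E)$. Wu's formula, applied in $\widetilde E$ and in $E$, gives
\[
x\cdot x\equiv p_*x\cdot p_*x\equiv(h_1+\dots+h_n)\cdot p_*x=(u_1+\dots+u_n)\cdot x\pmod 2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:odd}
Let $W$ be a positive-definite filling of $-\Sigma_2(K)$ with $b_2(W)=r$, and let $v\in\Lambda_W$ be characteristic. Then $\Lambda_W$ embeds in $\Z^{r+2n}$, and there are $u_1,\dots,u_n\in\Z^{r+2n}$ orthogonal to $\Lambda_W$, with $u_i\cdot u_j=2\delta_{ij}$, such that every coordinate of
\[
c=v+u_1+\dots+u_n
\]
is odd.
\end{proposition}

\begin{proof}
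Take $X$ and the $u_i$ from Lemma~\ref{lem:cover}, and let $N=X\cup W$. The Mayer--Vietoris sequence
\[
0\longrightarrow H_2(X)\oplus H_2(W)\longrightarrow H_2(N)\longrightarrow H_1(\Sigma_2(K))
\]
shows that the orthogonal sum $\Lambda_X\oplus\Lambda_W$ has odd index in $\Lambda_N$. So $N$ is positive definite, and $\Lambda_N\cong\Z^{r+2n}$ by Theorem~\ref{thm:donaldson}. Each $e_k$ has an odd multiple $me_k$ in $\Lambda_X\oplus\Lambda_W$, where $c$ is characteristic. Therefore $m(c\cdot e_k)\equiv m^2\pmod2$, and $c\cdot e_k$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:odd} with any characteristic $v$. Each $u_i$ has exactly two nonzero coordinates, both $\pm1$, so by orthogonality any two of their supports are equal or disjoint. Suppose that $u_i$ and $u_j$ have the same support, with $i\neq j$. The other summands of $c$ are orthogonal to both, so they vanish there, and $c$ has an even coordinate. The supports are therefore disjoint, and we may take $u_i=e_{2i-1}+e_{2i}$. The orthogonal complement of these vectors contains $\Lambda_W$ and is $(\Z^n,2I)\oplus(\Z^r,I)$. Writing a basis of $\Lambda_W$ in these coordinates as the rows of $(C\ D)$ gives the matrix form.
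\end{proof}

\section{Obstructing rationally slice Turk's head knots}\label{sec:Th}

Fix an even $q\geq4$ with $3\nmid q$, and let $K=\Th(3,q)$. The last condition makes the closed braid a knot. We first recall the symmetry of $K$ and its Goeritz matrix, both of which are well known (see~\cite{DPS26} and \cite[\S4.1]{Bro26}). We then apply Proposition~\ref{prop:odd}.

\subsection{The symmetry and Goeritz matrix of \texorpdfstring{$\Th(3,q)$}{Th(3,q)}}

\begin{lemma}\label{lem:sym}
The knot $K$ is strongly negative amphichiral.
\end{lemma}

\begin{proof}
The involution $\phi(z_1,z_2)=(\bar z_1,-z_2)$ of $S^3\subset\mathbb{C}^2$ reverses orientation and fixes only $(\pm1,0)$. Use $(\arg z_1,z_2)$ as coordinates on a solid torus around the circle $z_2=0$. In the half $0\leq\arg z_1\leq\pi$, draw the braid $\gamma=(\sigma_1\sigma_2^{-1})^{q/2}$ with its ends at $z_2=-\varepsilon,0,\varepsilon$. Negating $\arg z_1$ inverts a braid, and negating $z_2$ exchanges $\sigma_1$ and $\sigma_2$. So the image of $\gamma$ in the other half is the braid $(\sigma_2\sigma_1^{-1})^{-q/2}=\gamma$. The two halves form a $\phi$-invariant copy of $K$ through both fixed points.
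\end{proof}

\begin{lemma}\label{lem:goeritz}
There is a positive-definite filling $W$ of $-\Sigma_2(K)$ whose lattice has a basis $(g_i)_{i\in\Z/q}$ with
\[
g_i\cdot g_i=3,\qquad g_i\cdot g_{i\pm1}=-1,\qquad g_i\cdot g_j=0\ \text{ otherwise}.
\]
The determinant of this Gram matrix $G$ is not a square.
\end{lemma}

\begin{proof}
In the alternating closed braid diagram, color white the central region and the $q$ regions between the second and third strands. The $\sigma_2^{-1}$ crossings join these $q$ regions in a cycle, and one $\sigma_1$ crossing joins each of them to the center. Deleting the central vertex in Theorem~\ref{thm:GL} gives a filling of $\Sigma_2(K)$ with form $\pm G$. We orient it to have form $G$. By Lemma~\ref{lem:sym}, $\Sigma_2(K)\cong-\Sigma_2(K)$, so in either case it fills $-\Sigma_2(K)$.

The circulant matrix $G$ has the positive eigenvalues $3-\zeta-\zeta^{-1}$, where $\zeta^q=1$. The roots $\zeta=1$ and $\zeta=-1$ give $1$ and $5$. The other roots come in pairs $\{\zeta,\zeta^{-1}\}$, so $\det G=5m^2$, where $m>0$ is the product of one eigenvalue for each pair. Galois conjugation permutes the pairs, so $m$ is rational and $5m^2$ is not a square.
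\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}
By Lemma~\ref{lem:sym} and Theorem~\ref{thm:kawauchi}, $K$ is rationally slice. Since $K$ is amphichiral, $\sigma(K)=0$, and it suffices to treat $\#^n\CP$. Suppose that $K$ is H-slice in a manifold homeomorphic to $\#^n\CP$.

Take $W$ from Lemma~\ref{lem:goeritz}, and let $v=\sum_i g_i$. Then $v\cdot g_i=1$ for all $i$, so $v$ is characteristic and $v\cdot v=q$. Let $\Lambda_W\subset\Z^{q+2n}$ and $u_1,\dots,u_n$ be as in Proposition~\ref{prop:odd}.

\claim{1}{The supports of $v,u_1,\dots,u_n$ partition the coordinates.}

These supports have at most $q,2,\dots,2$ elements. They cover all $q+2n$ coordinates, because every coordinate of $v+u_1+\dots+u_n$ is odd. So they are disjoint, and that of $v$ has exactly $q$ elements.

\claim{2}{Every $g_i$ vanishes on the support of every $u_k$.}

Otherwise, after permuting coordinates and changing signs, $u_k=e_1+e_2$ and some basis vector has a nonzero first coordinate. By Claim~1, the first coordinates of the $g_i$ sum to zero. So some difference $g_i-g_j$ has first coordinate at least $2$. This difference is orthogonal to $e_1+e_2$, and its square is $6-2\,g_i\cdot g_j\leq8$. Hence
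\[
g_i-g_j=2(e_1-e_2),
\]
and rows $i$ and $j$ of $G$ agree modulo $2$. But row $i$ is odd exactly in positions $i-1,i,i+1$, and these determine $i$ because $q\geq4$. This proves the claim.

\smallskip
By the two claims, all the $g_i$ lie in the copy of $\Z^q$ given by the support of $v$. So $\det G$ is a square, contradicting Lemma~\ref{lem:goeritz}.
\end{proof}

\begin{remark}
Claim~2 is the step that fails for the figure-eight knot $\Th(3,2)$, which is H-slice in $\CP$. There $g_1\cdot g_2=-2$, and one can take $u_1=e_1+e_2$, $g_1=e_1-e_2+e_3$, and $g_2=e_2-e_1+e_4$.
\end{remark}

\end{document}
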